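\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\C{\mathfrak C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\phi{\varphi}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Autf}{Autf}

\title{Forking on triples and density of definable measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

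\begin{abstract}
\noindent We prove that forking in a monadically NIP theory is determined by triples of elements: over any set $B$, if $\tp(\bar a/BC)$ forks, then so does $\tp(a/BC_0)$ for some $a\in\bar a$ and some $C_0\subseteq C$ with at most two elements. Two are needed exactly when the theory is unstable. We then show that density of definable types among non-forking types, known for monadically NIP theories, fails in a dp-minimal theory. For measures it holds in every countable NIP theory: a formula that does not fork over a model $M$ has measure one for some $M$-definable Keisler measure. Countability is necessary.
\end{abstract}

\section{Introduction}

Baldwin and Shelah \cite{BS} showed that in a monadically stable theory, forking between two sets is always witnessed by one element from each. This year, Laskowski \cite{La} and Chernikov \cite{Ch} independently extended half of this to monadically NIP theories: if $\tp(\bar a/BC)$ forks over $B$, then so does $\tp(a/BC)$ for some $a\in\bar a$. Over a model $M$, Laskowski also proved a decomposition theorem. If $\tp(\bar a/MC)$ does not fork over $M$, then $\bar a$ splits as $(\bar f,\bar d)$, with $\tp(\bar d/MC)$ definable over $M$ and $\tp(\bar f/MC\bar d)$ finitely satisfied in $M$.

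These results give no bound on how much of $C$ is needed. As forking is not symmetric, this is a separate problem, and one element is not enough: in a dense linear order, $c<x<c'$ can fork when neither inequality does. In Section~\ref{triples} we obtain the optimal bound. The following combines Theorem~\ref{main} and Proposition~\ref{sharp}.

\begin{Theorem}[$T$ monadically NIP]\label{A}
Let $B,C$ be small sets and let $\bar a$ be a tuple.
\begin{enumerate}
\item $\tp(\bar a/BC)$ does not fork over $B$ if and only if $\tp(a/BC_0)$ does not fork over $B$ for every $a\in\bar a$ and every $C_0\subseteq C$ with $|C_0|\le2$.
\item If $B$ is a model, the same holds for finite satisfiability in $B$.
\item The bound in (1) can be lowered to $|C_0|\le1$, for all $B,C,\bar a$, if and only if $T$ is stable.
\end{enumerate}
\end{Theorem}

This strengthens Theorems~1.1 and~1.2(1) of \cite{La}. In particular, both the existence of Laskowski's decomposition and the set of coordinates in $\bar f$ are determined by the types $\tp(acc'/M)$. The closest earlier result on the right-hand side is Lemma~3.3 of \cite{BL1}, which reduces finite satisfiability to single elements provided the parameters include realizations of all types over $M$. Chernikov \cite{Ch} also gives pairwise criteria for a different relation, strict independence over extension bases.

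Next, we ask how much of the decomposition survives outside monadic NIP. Its coordinate-free consequence is {\em density of definable types}: every formula that does not fork over a model $M$ lies in an $M$-definable global type. Laskowski deduced this for monadically NIP theories. Earlier, Simon \cite{Si2} proved it for formulas in one variable in any dp-minimal theory, and Simon and Starchenko \cite{SS} proved it for a class of dp-minimal theories that includes those with definable Skolem functions. To our knowledge, the question of whether dp-minimality alone suffices, which goes back to Simon, has remained open. The answer is no. However, in Section~\ref{measures} we prove that the statement becomes true, with no assumption on dp-rank, once types are replaced by measures.

\begin{Theorem}[$T$ countable and NIP]\label{B}
A formula $\phi(x,d)$ does not fork over a model $M$ if and only if $\mu(\phi(x,d))=1$ for some $M$-definable global Keisler measure $\mu$. Consequently, the $M$-definable measures are dense among the $M$-invariant ones.
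\end{Theorem}

The nearest result we know for general NIP theories is Kaplan's definable $(p,q)$-theorem \cite{Ka}, made local in \cite{BKR}. It places $\phi(x,d)$ in a consistent $M$-definable family of instances of $\phi$, whereas Theorem~\ref{B} gives definitions for all formulas at once. Our proof does not use it.

Finally, Section~\ref{examples} shows that Theorem~\ref{B} cannot be improved in either of the two obvious ways.

\begin{Theorem}\label{Cthm}
\begin{enumerate}
\item Some dp-minimal theory in a finite language has a model $M$ and a formula in two variables that does not fork over $M$ but lies in no $M$-definable global type.
\item Some NIP theory of size $2^{\aleph_0}$ has a model $M$ and a formula that does not fork over $M$ but is null for every $M$-definable global measure.
\end{enumerate}
\end{Theorem}

\section{Background on forking}

We work in a monster model $\C$ of a complete theory $T$. Models are small elementary substructures of $\C$ unless stated otherwise. The group $\Autf(\C/B)$ is generated by the groups $\Aut(\C/M)$ for models $M\supseteq B$. We write $u\equiv^L_Bv$, and call $v$ a {\em Lascar conjugate} of $u$ over $B$, if some element of this group sends $u$ to $v$. A sequence is {\em endless} if it is non-empty and has no first or last term.

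The first two parts of the following are in Chapter~5 of \cite{Si1}, and the third is from \cite{CK}.

\begin{Fact}[$T$ NIP]\label{nip}
\begin{enumerate}
\item A global type does not fork over $B$ if and only if it is invariant over every model containing $B$. Such a type is therefore fixed by $\Autf(\C/B)$.
\item If $I$ is endless and $B$-indiscernible, and $\tp(X/BI)$ does not fork over $B$, then $I$ is $BX$-indiscernible.
\item A formula forks over a model if and only if it divides over it.
\end{enumerate}
\end{Fact}

We record two standard consequences.

\begin{Lemma}[$T$ NIP]\label{standard}
\begin{enumerate}
\item If $M$ is a model, every consistent $\Aut(\C/M)$-invariant set of $L(\C)$-formulas extends to an $M$-invariant global type.
\item Suppose $U\supseteq B$ is a model, $\tp(X/U)$ does not fork over $B$, and $y,y'\in U$ satisfy $y\equiv^L_By'$. Then $Xy\equiv^L_BXy'$.
\end{enumerate}
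\end{Lemma}

\begin{proof}
(1) No finite conjunction from the set divides over $M$. So the set does not fork over $M$, and any global non-forking extension is $M$-invariant.

(2) Choose $y=y_0,\dots,y_n=y'$ and models $M_i\supseteq B$ with $y_{i-1}\equiv_{M_i}y_i$. Extend $\tp(X/U)$ to a global type not forking over $B$, and let $X'$ realize it over $U$ and all the $M_i$ and $y_i$. By invariance, $X'y_{i-1}\equiv_{M_i}X'y_i$. Also $Xy\equiv_UX'y$ and $Xy'\equiv_UX'y'$.
\end{proof}

A theory is {\em monadically NIP} if every expansion of every model by unary predicates is NIP. We use only the following three properties. Part (1), {\em endless indiscernible triviality}, is from \cite{BL1,BL2}. Parts (2) and (3) are from \cite{Ch,La} for forking, and from \cite{Sh,BL1} for finite satisfiability.

\begin{Fact}[$T$ monadically NIP]\label{mon}
Let $X\ind Z$ mean either that $\tp(X/BZ)$ does not fork over $B$, or, when $B$ is a model, that it is finitely satisfied in $B$.
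\begin{enumerate}
\item An endless sequence that is indiscernible over each of several sets is indiscernible over their union.
\item If $X\ind Z$ and $c$ is a singleton, then $Xc\ind Z$ or $X\ind Zc$.
\item If $x\ind Z$ for every $x\in X$, then $X\ind Z$.
\end{enumerate}
\end{Fact}

We also need the Vapnik--Chervonenkis theorem, see Chapter~6 of \cite{Si1}.

\begin{Fact}[$T$ NIP]\label{vc}
For each formula $\sigma(x,y)$ and $\epsilon>0$ there is $k$ with the following property. For every finitely supported probability measure $\lambda$ on $\C^y$, there are $b_1,\dots,b_k$ in its support, not necessarily distinct, such that for all $a$,
$$\Bigl|\lambda\{b:\ \models\sigma(a,b)\}-\tfrac1k\,|\{i:\ \models\sigma(a,b_i)\}|\Bigr|\le\epsilon.$$
\end{Fact}

\section{From singletons on the left to pairs on the right}\label{triples}

\centerline{\bf In this section $T$ is monadically NIP and the small set $B$ is fixed.}
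\medskip

We let $\ind$ be either of the relations of Fact~\ref{mon}. Call a global type {\em free} if it does not fork over $B$, respectively is finitely satisfied in $B$. In both cases $\ind$ is monotone, has finite character and is $\Aut(\C/B)$-invariant, and $X\ind Z$ holds exactly when $\tp(X/BZ)$ has a free global extension. In particular, if $X\ind Z$, then any small set can be moved over $BZ$ so that $X$ remains independent from its union with $Z$. Free types do not fork over $B$, so Fact~\ref{nip} and Lemma~\ref{standard} apply to them. All Lascar conjugates are over $B$.

For a small set $Z$, let $\cl(Z)$ be the set of singletons $x$ for which $x\ind Z$ fails.

\begin{Lemma}\label{closure}
If $X\cap\cl(Z)=\emptyset$ and $Z'\subseteq\cl(Z)$, then $X\ind ZZ'$. In particular, $Z'\subseteq\cl(Z)$ implies $\cl(Z')\subseteq\cl(Z)$.
\end{Lemma}

\begin{proof}
By Fact~\ref{mon}(3), $X\ind Z$. Suppose $X\ind ZZ_0$ and $c\in\cl(Z)$. Then $Xc\ind ZZ_0$ fails, so $X\ind ZZ_0c$ by Fact~\ref{mon}(2). Conclude by induction and finite character.
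\end{proof}

The next lemma says that if $c$ plays any role in a dependence of $a$, then each of the two elements is in the closure of the Lascar conjugates of the other.

\begin{Lemma}\label{link}
Suppose $a,c$ are singletons with $a\notin\cl(Z)$ and $a\in\cl(Zc)$. Then there are Lascar conjugates $a_i$ of $a$ and $c_i$ of $c$, for $i\in\Z$, such that
$$a\in\cl(\{c_i:i\in\Z\})\quad\hbox{and}\quad c\in\cl(\{a_i:i\in\Z\}).$$
\end{Lemma}

\begin{proof}
By Fact~\ref{mon}(2), $ac\ind Z$. Choose a model $M\supseteq BZ$ with $ac\ind M$. Let $(a_ic_i:i\in\Z)$ be a Morley sequence over $M$ of a free global extension of $\tp(ac/M)$, with $a_0c_0=ac$.

We have $a\ind Zc_{-1}$ but $a\in\cl(Zc_0)$. So $(c_i)$ is not indiscernible over $BZa$. It is indiscernible over $BZ$, so by Fact~\ref{mon}(1) it is not indiscernible over $Ba$. By Fact~\ref{nip}(2), $a\in\cl(\{c_i:i\in\Z\})$.

Similarly, $a_1\ind Zc$ but $a_0\in\cl(Zc)$. So $(a_i)$ is not indiscernible over $BZc$, hence not over $Bc$, and $c\in\cl(\{a_i:i\in\Z\})$.
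\end{proof}

The main step is to show that, under a suitable independence hypothesis, Lascar conjugates of existing parameters can be added without creating dependence.

\begin{Proposition}\label{thicken}
Let $U\supseteq BY$ be a model, and let $a,f$ be singletons with $af\ind U$ and $a\ind Yf$. If every element of $N\subseteq U$ is a Lascar conjugate of an element of $Y$, then $a\ind Nf$.
\end{Proposition}

\begin{proof}
We may assume $N\ne\emptyset$. Choose a model $M\supseteq BYf$ with $a\ind M$, a free global extension $p$ of $\tp(a/M)$, and a Morley sequence $A=(a_i:i\in\Z)$ of $p$ over $M$ with $a_0=a$. Call a sequence {\em generic over $Z$} if it is a Morley sequence of $p$ over some model containing $BZ$. Thus $A$ is generic over $Yf$. Since $\Autf(\C/B)$ fixes $p$, it preserves this notion.

\medskip\noindent{\bf Claim.} There is $\sigma\in\Autf(\C/BY)$ with $\sigma(Af)\ind U$ and $\sigma(af)\equiv_Uaf$.

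\medskip\noindent{\em Proof of Claim.}
Let $\bar u$ list the terms of $A$ that lie in $\cl(U)$. Let $\bar v$ list the other terms together with $f$, and note that $a$ occurs in $\bar v$. By Lemma~\ref{closure}, $\bar v\ind U\bar u$. Let $q$ be a free global extension of $\tp(\bar v/U\bar u)$.

Each term of $A$ realizes $p|M$, so $\bar u\ind M$ by Fact~\ref{mon}(3). Choose $\bar u'\equiv_M\bar u$ with $\bar u'\ind MU$, and let $\bar v'$ realize $q|MU\bar u\bar u'$. Then
$$\bar u\bar v\ \equiv_U\ \bar u\bar v'\ \equiv_M\ \bar u'\bar v',$$
the second equivalence holding because $q$ is $M$-invariant. Both $U$ and $M$ are models containing $BY$, so some $\sigma\in\Autf(\C/BY)$ sends $\bar u\bar v$ to $\bar u'\bar v'$. Finally, $\bar u'\bar v'\ind U$ by Fact~\ref{mon}(3), and $\bar v'\equiv_U\bar v$. This proves the Claim.

\medskip
Write $A',a',f'$ for the images of $A,a,f$ under $\sigma$. Then $A'$ is generic over $Yf'$. Given $z\in N$, choose $y\in Y$ with $y\equiv^L_Bz$. As $A'f'\ind U$, Lemma~\ref{standard}(2) gives $A'f'y\equiv^L_BA'f'z$. Hence $A'$ is a Morley sequence of $p$ over some model $M_z\supseteq Bzf'$.

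Let $A''$ be a Morley sequence of $p$ of order type $\omega$ over $A'\cup\bigcup_{z\in N}M_z$. The endless sequence $A'+A''$ is indiscernible over each $M_z$, hence over $BNf'$ by Fact~\ref{mon}(1). So $a'$ has the same type over $BNf'$ as the terms of $A''$, which gives $a'\ind Nf'$. Since $N\subseteq U$ and $a'f'\equiv_Uaf$, we conclude that $a\ind Nf$.
\end{proof}

\begin{Theorem}\label{main}
$\bar a\ind C$ if and only if $a\ind C_0$ for every $a\in\bar a$ and every $C_0\subseteq C$ with $|C_0|\le2$.
\end{Theorem}

\begin{proof}
Left to right is monotonicity. For the converse, by Fact~\ref{mon}(3) and finite character it suffices to show that if $C$ is finite and minimal with $a\in\cl(C)$, then $|C|\le2$. Suppose instead that $C$ contains distinct elements $c,e,f$. Put $Y=C\setminus\{e,f\}$, so $c\in Y$.

By minimality, Lemma~\ref{link} applies to each element of $C$, with $Z$ the set of the remaining elements. Applied to $e$, it gives $\sigma_i\in\Autf(\C/B)$ with $e\in\cl(\{\sigma_i(a):i\in\Z\})$. Applied to $c$, it gives a set $N_0$ of Lascar conjugates of $c$ with $a\in\cl(N_0)$. Let $N=\bigcup_i\sigma_i(N_0)$. Each $\sigma_i(a)$ lies in $\cl(N)$, so by Lemma~\ref{closure},
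$$e\in\cl(N),\ \hbox{ and $N$ consists of Lascar conjugates of $c$.}\eqno(*)$$

Next, $a\ind Ye$ and $a\in\cl(Yef)$, so $af\ind Ye$ by Fact~\ref{mon}(2). Choose a model $M\supseteq BYe$ with $af\ind M$. Automorphisms over $M$ preserve $(*)$. Moving $N$ by one of them, we may assume that $af\ind U$ for some model $U\supseteq MN$.

By minimality we also have $a\ind Yf$. Proposition~\ref{thicken}, applied to $N\cup Y$, yields $a\ind NYf$. But $e\in\cl(NYf)$, so $a\ind NYfe$ by Lemma~\ref{closure}. Thus $a\ind C$, a contradiction.
\end{proof}

\begin{Proposition}\label{sharp}
For forking, the bound in Theorem~\ref{main} can be lowered to $1$ over all bases if and only if $T$ is stable.
\end{Proposition}

\begin{proof}
If $T$ is stable, combine Fact~\ref{mon}(3) with symmetry.

If $T$ is unstable then, being NIP, it defines a strict partial order $<$ on tuples with an infinite chain (Shelah; see Chapter~2 of \cite{Si1}). In a Skolem expansion, take an increasing indiscernible sequence $(e_i)$ indexed by $\omega+\Z+\omega^*$. Let $M$ be the Skolem hull of the two outer parts, and let $e_{-1},e_0,e_1$ come from the middle part. Then $\tp(e_0/Me_{-1})$ is finitely satisfied in the right-hand part and $\tp(e_0/Me_1)$ in the left-hand part. So $e_0$ forks over $M$ with no single element of $e_{-1}e_1$. However, $e_{-1}<x<e_1$ divides over $M$, as the intervals $(e_{3i-1},e_{3i+1})$ are pairwise disjoint.
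\end{proof}

\section{From invariant types to definable measures}\label{measures}

\centerline{\bf In this section $T$ is NIP and $M$ is a model.}
\medskip

Here $x,y,z,w$ denote finite tuples of variables. A {\em global measure} is a finitely additive probability measure on the definable subsets of $\C^x$.

\begin{Definition}{\em
A function $\C^y\to[0,1]$ is {\em simple} if it takes finitely many values, each on an $M$-definable set. A global measure $\mu$ is {\em $M$-definable} if, for every $L$-formula $\chi(x,y)$, the function $b\mapsto\mu(\chi(x,b))$ is a uniform limit of simple functions.}
\end{Definition}

We begin with a combinatorial lemma. Its combination of minimax and the VC theorem is familiar from the $(p,q)$-theorem \cite{Ma} and from sample compression \cite{MY}.

\begin{Lemma}\label{most}
For each formula $\sigma(x,w)$ and $\eta>0$ there are $k,m$ with the following property. Suppose $W\subseteq\C^w$ and any $k$ of the formulas $\sigma(x,b)$, $b\in W$, are jointly consistent. Then the set of formulas
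$$\hbox{``at least $(1-\eta)m$ of $\sigma(x^1,b),\dots,\sigma(x^m,b)$ hold''}\qquad(b\in W)$$
is consistent.
\end{Lemma}

\begin{proof}
Take $k$ from Fact~\ref{vc} for $\sigma$ and $\eta/2$, and take $m$ likewise with the roles of $x$ and $w$ exchanged. We may assume $W$ is finite. Given a probability measure $\lambda$ on $W$, choose $b_1,\dots,b_k$ as in Fact~\ref{vc} and let $a$ satisfy every $\sigma(x,b_i)$. Then $\lambda\{b:\ \models\sigma(a,b)\}\ge1-\eta/2$.

There are only finitely many $\sigma$-types over $W$. So the minimax theorem gives a finitely supported probability measure $\nu$ on $\C^x$ with $\nu\{a:\ \models\sigma(a,b)\}\ge1-\eta/2$ for all $b\in W$. Now apply Fact~\ref{vc} to $\nu$.
\end{proof}

Fix a formula $\phi(x,d)$. Call a global type $p(x_1,\dots,x_n)$, $n\ge1$, {\em good} if it is $M$-invariant and contains $\phi(x_i,d)$ for every $i$. For such a type and a formula $\chi(x,y)$, put
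$$\Av_p^\chi(b)=\tfrac1n\,|\{i:\chi(x_i,b)\in p\}|.$$
We write $\|\cdot\|$ for the supremum norm. The next proposition makes finitely many more of these functions nearly simple, while keeping control of those already handled.

\begin{Proposition}\label{step}
Let $\Delta_0\subseteq\Delta$ be finite sets of formulas $\chi(x,y_\chi)$, and let $0<\epsilon\le1$. Suppose $p$ is good and, for $\chi\in\Delta_0$, $f_\chi$ is a simple function with $\|\Av^\chi_p-f_\chi\|\le\delta$. Then there are a good type $p'$ and simple functions $g_\chi$ such that
\begin{enumerate}
\item $\|\Av^\chi_{p'}-g_\chi\|\le\epsilon$ for $\chi\in\Delta$; and
\item $\|\Av^\chi_{p'}-f_\chi\|\le\delta+\epsilon$ for $\chi\in\Delta_0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\bar x=(x_1,\dots,x_n)$ be the variables of $p$, and let $h_\chi(\bar x,y_\chi)$ be the proportion of $i$ for which $\chi(x_i,y_\chi)$ holds. Put $w=(z,(y_\chi,y'_\chi)_{\chi\in\Delta})$. Let $\sigma(\bar x,w)$ be the $L(M)$-formula asserting that
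\begin{itemize}
\item $\phi(x_i,z)$ holds for all $i$;
\item $h_\chi(\bar x,y_\chi)=h_\chi(\bar x,y'_\chi)$ for all $\chi\in\Delta$; and
\item $|h_\chi(\bar x,y_\chi)-f_\chi(y_\chi)|\le\delta$ for all $\chi\in\Delta_0$.
\end{itemize}
Take $k,m$ from Lemma~\ref{most} for $\sigma$ and $\eta=\epsilon/2$.

Consider the partial type in $w$ saying that $z\equiv_Md$ and $y_\chi\equiv_My'_\chi$ for all $\chi$. For every realization $e$ of it, $\sigma(\bar x,e)\in p$. So any $k$ such instances are jointly consistent, and by compactness this remains true for the instances with $e$ in some set
$$W=\Bigl\{w:\ \models\psi(z)\wedge\bigwedge_{\chi\in\Delta}E_\chi(y_\chi,y'_\chi)\Bigr\}.$$
Here $\psi\in\tp(d/M)$, and each $E_\chi$ is an equivalence relation with finitely many classes, all of them $M$-definable.

The consistent set of formulas given by Lemma~\ref{most} is $\Aut(\C/M)$-invariant. By Lemma~\ref{standard}(1), it extends to an $M$-invariant global type $q(\bar x^1,\dots,\bar x^m)$. Thus, for each $e\in W$, at most $\eta m$ of the blocks $\bar x^j$ fail $\sigma(\bar x^j,e)$ according to $q$.

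Discard each block that has a coordinate failing $\phi(x,d)$. Since $W$ contains a tuple with $z=d$, at most $\eta m$ blocks are discarded. The restriction $p'$ of $q$ to the remaining blocks is good. For each $e\in W$, the proportion of remaining blocks that fail $\sigma(\bar x^j,e)$ is at most $\eta/(1-\eta)\le\epsilon$.

Now $\Av^\chi_{p'}(b)$ is the mean of the values $h_\chi(\bar x^j,b)$ over the remaining blocks. Any $E_\chi$-equivalent pair $(b,b')$ occurs as $(y_\chi,y'_\chi)$ in some $e\in W$. Hence $|\Av^\chi_{p'}(b)-\Av^\chi_{p'}(b')|\le\epsilon$ for such pairs. For (1), let $g_\chi$ be constant on each $E_\chi$-class, with a value that $\Av^\chi_{p'}$ takes on that class. Taking $b=b'$ and using the last clause of $\sigma$ gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Suppose $\phi(x,d)$ does not fork over $M$, and let $p_0$ be an $M$-invariant global type containing it. Enumerate the $L$-formulas $\chi_i(x,y_i)$, $i<\omega$. By Proposition~\ref{step}, we recursively find good types $p_k$ and simple functions $f_{k,i}$ such that, for $i<k$,
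$$\|\Av^{\chi_i}_{p_k}-f_{k,i}\|\le2^{-k}\quad\hbox{and}\quad\|\Av^{\chi_i}_{p_{k+1}}-f_{k,i}\|\le2^{-k}+2^{-k-1}.$$
Then $\|\Av^{\chi_i}_{p_{k+1}}-\Av^{\chi_i}_{p_k}\|\le3\cdot2^{-k}$ for $i<k$. So
$$\mu(\chi_i(x,b)):=\lim_k\Av^{\chi_i}_{p_k}(b)$$
exists, uniformly in $b$. As a pointwise limit of global measures, $\mu$ is a global measure. It is $M$-definable, as witnessed by the functions $f_{k,i}$. Since every $p_k$ is good, $\mu(\phi(x,d))=1$.

Conversely, an $M$-definable measure is $M$-invariant. An $M$-invariant measure vanishes on formulas that divide over $M$, hence on those that fork.

For density, let $\nu$ be $M$-invariant and let $\theta_1,\dots,\theta_r$ be the atoms of positive $\nu$-measure in a finite Boolean algebra of definable sets. None of them forks over $M$, so there are $M$-definable measures $\mu_j$ with $\mu_j(\theta_j)=1$. Then $\sum_j\nu(\theta_j)\mu_j$ is $M$-definable and agrees with $\nu$ on the algebra.
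\end{proof}

\section{Two examples}\label{examples}

Both examples start from the binary tree $2^{<\omega}$ with its preorder by length. No branch of this tree is definable, so no definable type can say that a node is infinitely high. This obstruction is presumably folklore. It does not settle the dp-minimal case, because a node has both a height and a position, and so has dp-rank $2$. In the first example we arrange that a node is determined only by a pair of elements.

We use the theorem of Dolich, Goodrick and Lippel \cite{DGL} that the field $\Q_2$ is dp-minimal. That is, of any two mutually indiscernible sequences over a set $A$, one remains indiscernible over $Au$ for any given field element $u$.

\begin{Example}\label{dp}
A dp-minimal theory in which definable types are not dense.
\end{Example}

Let $M$ consist of the triples $(i,n,g)$ with $i\in\{0,1\}$, $n\ge1$ and $g\in\Z/2^n\Z$. Call $n=\ell(i,n,g)$ the {\em level}. Let $X$ be the set of triples with $i=0$, and let $Y$ be its complement. For $x=(0,n,g)$ and $y=(1,n,h)$, write $x-y$ for $g-h$. The language has symbols for $X$, for the preorder $\ell(u)\le\ell(v)$, and for the relation $R(x,y,x',y')$ which holds when
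$$x,x'\in X,\quad y,y'\in Y,\quad\ell(x)=\ell(y)\ge\ell(x')=\ell(y'),\quad x-y\equiv x'-y'\pmod{2^{\ell(x')}}.$$
Let $T=\mathrm{Th}(M)$.

\medskip\noindent{\bf Claim 1.} $T$ is dp-minimal.

\begin{proof}
The structure $M$ is interpreted in $\Q_2$ without parameters. Let $K\succeq\Q_2$ be a monster model, with valuation $v$ and valuation ring $O$. The same interpretation yields a highly saturated model $M^*$ of $T$. Its elements are the triples $(i,\gamma,g)$ with $\gamma>0$ in the value group and $g\in O/\{u:v(u)\ge\gamma\}$. Since $R$ involves only differences within a level, translating all elements of one level by the same amount, and fixing everything else, is an automorphism of $M^*$.

Suppose $T$ is not dp-minimal. Then there are formulas $\alpha,\beta$ and sequences $(a_i)_{i<\omega}$, $(b_j)_{j<\omega}$ of tuples from $M^*$ forming an ict-pattern: for all $i,j$, some singleton $u$ satisfies $\alpha(u,a_{i'})$ exactly for $i'=i$ and $\beta(u,b_{j'})$ exactly for $j'=j$. By Ramsey's theorem and compactness, we may take the two sequences mutually indiscernible in $K^{\rm eq}$. Let $c=(\iota,\gamma,g)$ be a witness for $i=j=0$. Neither sequence is indiscernible over $c$.

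As $\gamma$ is the valuation of a field element, one of the sequences, say $(a_i)$, is indiscernible over $\gamma$ in $K^{\rm eq}$. There are two cases.

\medskip\noindent{\bf Case 1.} No coordinate of $a_0$ has level $\gamma$.

Then the same holds for $a_1$. Translating level $\gamma$ by $-g$ fixes $a_0$ and $a_1$, and sends $c$ to $c'=(\iota,\gamma,0)$. So $\alpha(c',a_0)\wedge\neg\alpha(c',a_1)$ holds. But $c'$ is definable from $\gamma$ in $K^{\rm eq}$, a contradiction.

\medskip\noindent{\bf Case 2.} Some coordinate of $a_0$ has level $\gamma$.

Then the same coordinate of every $a_i$ has level $\gamma$. Hence the two sequences are mutually indiscernible over $\gamma$. Let $u\in O$ represent $g$. By dp-minimality of $K$, one of the sequences is indiscernible over $\gamma u$, and hence over $c$. This is again a contradiction.
\end{proof}

Choose $d\in\C$ whose level exceeds every level of $M$, and let
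$$\phi(x,y,d):=\quad x\in X\ \wedge\ y\in Y\ \wedge\ \ell(x)=\ell(y)\ge\ell(d).$$
Any finitely many instances of $\phi$ are jointly consistent. So $\phi(x,y,d)$ does not fork over $M$, by Fact~\ref{nip}(3).

\medskip\noindent{\bf Claim 2.} No $M$-definable global type contains $\phi(x,y,d)$.

\begin{proof}
Suppose $p$ is such a type, and put $W=\{(x',y')\in M^2:R(x,y,x',y')\in p\}$. Each level $n$ of $M$ is finite, and $p$ says that $x$ and $y$ have a common level above $n$. So there is a unique $r_n\in\Z/2^n\Z$ such that a pair in $X\times Y$ of level $n$ lies in $W$ exactly when its difference is $r_n$.

The set $W$ is definable in $M$, with parameters of level at most $N$, say. Let $\tau$ fix $Y$ pointwise and send $(0,n,g)$ to $(0,n,g+2^N)$ for every $n$. It adds $2^N$ to all differences, so it is an automorphism of $M$. It fixes every element of level at most $N$, so $\tau(W)=W$. But then $r_{N+1}+2^N=r_{N+1}$ in $\Z/2^{N+1}\Z$, which is false.
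\end{proof}

This proves Theorem~\ref{Cthm}(1). By \cite{Si2}, two variables is the least possible number. The example also shows that Laskowski's decomposition does not extend to dp-minimal theories, even after a change of coordinates.

\begin{Corollary}
In Example~\ref{dp}, no realization of $\phi(x,y,d)$ has the form $h(f,e)$ with $h$ an $M$-definable function, $f,e$ possibly imaginary, $\tp(e/Md)$ definable over $M$, and $\tp(f/Mde)$ finitely satisfied in $M^{\rm eq}$.
\end{Corollary}

\begin{proof}
Otherwise $\phi(h(m,e),d)$ holds for some $m\in M^{\rm eq}$. The image under $h(m,\cdot)$ of the $M$-definable global extension of $\tp(e/Md)$ then contradicts Claim~2.
\end{proof}

\begin{Example}
An uncountable NIP theory in which definable measures are not dense.
\end{Example}

Let $V_k$ be a set of size $2^{k+2}$, and put $S_k=\prod_{j<k}V_j$ and $H=\prod_{j<\omega}V_j$. The structure $M$ has two sorts. The first is $2^{<\omega}$, with the initial segment order $\trianglelefteq$ and the preorder by length. The second, $X$, consists of the triples $(n,\xi,m)$, where $n,m<\omega$ and $\xi$ assigns an element $\xi(s)\in V_k$ to each $s\in S_k$ with $k<n$. For each $\eta\in H$ we add a function $\pi_\eta:X\to2^{<\omega}$. The node $\pi_\eta(n,\xi,m)$ has length $n$, and its $k$-th digit is $1$ exactly when $\xi(\eta{\restriction}k)=\eta(k)$.

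Consider the reduct that keeps only $\pi_{\eta_1},\dots,\pi_{\eta_r}$, for distinct $\eta_i$. Let $D$ be the image of $X$ under $(\pi_{\eta_1},\dots,\pi_{\eta_r})$, and choose $N$ so that the $\eta_i{\restriction}N$ are distinct. The digits in positions $k\ge N$ depend on distinct values of $\xi$, so they can be prescribed freely. Thus a tuple of nodes of common length at least $N$ lies in $D$ exactly when its truncation to length $N$ does. Every fiber over $D$ is countably infinite, so the reduct is isomorphic to the tree together with $D\times\omega$ and its projections. This has two consequences.

\begin{enumerate}
\item The reduct is interpretable in $\Q_2$, with the nodes read as the balls of $\Z_2$. Hence $\mathrm{Th}(M)$ is NIP.
\item For $N'\ge N$, each automorphism of the tree fixing all nodes of length at most $N'$ lifts to an automorphism of the reduct that fixes every $(n,\xi,m)$ with $n\le N'$.
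\end{enumerate}

Let $d\in\C$ be a node of infinite length. Let $\phi(x,d)$ say that $\pi_\eta(x)$ is at least as long as $d$; this does not depend on $\eta$. As before, $\phi(x,d)$ does not fork over $M$. Suppose that $\mu$ is $M$-definable and $\mu(\phi(x,d))=t>0$.

For fixed $s\in S_k$, the conditions ``$n>k$ and $\xi(s)=v$'', for $v\in V_k$, define disjoint subsets of $X$. Each is $M$-definable, using $\pi_\eta$ for any $\eta$ extending $s^\frown v$. So we can choose $\eta\in H$ recursively so that, for every $k$,
$$\mu\bigl(\phi(x,d)\wedge\hbox{the $k$-th digit of $\pi_\eta(x)$ is $1$}\bigr)\le t\,2^{-k-2}.$$
Put $F(y)=\mu(y\trianglelefteq\pi_\eta(x))$. Then $F(0^k)\ge t/2$ for all $k$.

Choose a simple function $g$ with $\|F-g\|\le t/8$. It is defined in a finite reduct, using finitely many parameters from $M$. By (2), if $N'$ is large enough then, for each $j$, the function $g$ is constant on the $2^j$ nodes of length $N'+j$ above $0^{N'}$. One of these nodes is $0^{N'+j}$, so $F\ge t/4$ on all of them. As their cones are disjoint, $2^jt/4\le1$ for all $j$, a contradiction. This proves Theorem~\ref{Cthm}(2).

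\medskip
Monadic NIP is the conjunction of dp-minimality and endless indiscernible triviality \cite{BL1,BL2}. Example~\ref{dp} shows that the second hypothesis cannot be dropped from the density theorem of \cite{La}. We have not been able to decide whether the first can be weakened to NIP, either there or in Theorem~\ref{A}(1).

\begin{thebibliography}{99}

\bibitem{BS} J.T.\ Baldwin and S.\ Shelah, Second-order quantifiers and the complexity of theories, {\em Notre Dame J.\ Formal Logic} {\bf 26} (1985), 229--303.

\bibitem{BKR} G.J.\ Boxall, C.\ Kestner and T.\ Rakotonarivo, Local definable $(p,q)$-theorem and a refinement, arXiv:2610.21738.

\bibitem{BL1} S.\ Braunfeld and M.C.\ Laskowski, Characterizations of monadic NIP, {\em Trans.\ Amer.\ Math.\ Soc.\ Ser.\ B} {\bf 8} (2021), 948--970.

\bibitem{BL2} S.\ Braunfeld and M.C.\ Laskowski, Corrigenda to ``Characterizations of monadic NIP'', {\em Trans.\ Amer.\ Math.\ Soc.\ Ser.\ B} {\bf 11} (2024), 1226--1232.

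\bibitem{Ch} A.\ Chernikov, Forking in monadically NIP theories, arXiv:2609.25068.

\bibitem{CK} A.\ Chernikov and I.\ Kaplan, Forking and dividing in NTP$_2$ theories, {\em J.\ Symbolic Logic} {\bf 77} (2012), 1--20.

\bibitem{DGL} A.\ Dolich, J.\ Goodrick and D.\ Lippel, Dp-minimality: basic facts and examples, {\em Notre Dame J.\ Formal Logic} {\bf 52} (2011), 267--288.

\bibitem{Ka} I.\ Kaplan, A definable $(p,q)$-theorem for NIP theories, {\em Adv.\ Math.} {\bf 436} (2024).

\bibitem{La} M.C.\ Laskowski, Forking and invariant types in monadic NIP theories, arXiv:2609.25129.

\bibitem{Ma} J.\ Matou\v{s}ek, Bounded VC-dimension implies a fractional Helly theorem, {\em Discrete Comput.\ Geom.} {\bf 31} (2004), 251--255.

\bibitem{MY} S.\ Moran and A.\ Yehudayoff, Sample compression schemes for VC classes, {\em J.\ ACM} {\bf 63} (2016).

\bibitem{Sh} S.\ Shelah, Monadic logic: Hanf numbers, in {\em Around classification theory of models}, Lecture Notes in Math.\ 1182, Springer, 1986.

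\bibitem{Si1} P.\ Simon, {\em A guide to NIP theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem{Si2} P.\ Simon, Dp-minimality: invariant types and dp-rank, {\em J.\ Symbolic Logic} {\bf 79} (2014), 1025--1045.

\bibitem{SS} P.\ Simon and S.\ Starchenko, On forking and definability of types in some dp-minimal theories, {\em J.\ Symbolic Logic} {\bf 79} (2014), 1020--1024.

\end{thebibliography}
\end{document}
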